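\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\dev}{\mathrm{dev}}

\begin{document}
\title{Certified counting in random CSPs:\\ sharper counts, fewer clusters and thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hsieh, Mohanty and Xu showed that an efficient algorithm can certify subexponential bounds on the number of solutions of a random Boolean CSP, at densities where no efficient refutation is known. We strengthen their bounds for instances with $n$ variables and $m=\Delta n$ clauses of arity $k$.
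\begin{enumerate}
\item \textbf{Counts.} The leading term in their exponent is $n\sqrt{n^{(k-1)/2}/m}$. We remove the square root for every predicate other than $k$SAT. For $k=3$ we certify $2^{O(n/\sqrt\Delta)}$ solutions for 3SAT and $2^{O(n/\Delta)}$ for all other predicates, with no logarithmic losses.
\item \textbf{Clusters.} For every predicate we certify that the solutions lie in $\exp(n^{1+\eps}/\Delta^{2/(k-2)})$ clusters. For 3SAT this lowers the exponent from $\tO(n/\Delta)$ to $n^{1+\eps}/\Delta^2$.
\item \textbf{Thresholds.} We attach an integer $\tau\le k-1$ to each predicate, and certify a subexponential count as soon as $m\ge n^{\tau/2+\eps}$.
\end{enumerate}
We prove low-degree lower bounds that match the threshold for every predicate, the $k$SAT exponent up to logarithmic factors, and the exponent of every ternary predicate up to a constant factor.
\end{abstract}

\section{Introduction}

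A random 3SAT formula with $n$ variables and $\Delta n$ clauses is unsatisfiable with high probability when $\Delta$ is a large constant. Known polynomial-time refutations, however, need $\Delta\gtrsim\sqrt n$ (see \cite{AOW15}). Hsieh, Mohanty and Xu \cite{HMX22} asked what can be efficiently proved about the solution space in between. At density $\Delta=n^{1/2-\delta}$ they certified that there are at most $\exp(\tO(n^{3/4+\delta/2}))$ solutions, lying in $\exp(\tO(n^{1/2+\delta}))$ clusters. They handled general predicates by reducing them to SAT, and conjectured that their count for SAT is optimal. This leaves the following question.
\begin{quote}
\emph{Which of these bounds are limits of efficient certification, and how does the answer depend on the predicate?}
\end{quote}
For counting the solutions of ternary CSPs we answer it completely, with hardness measured in the low-degree model.

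\begin{theorem}[Informal]
At density $\Delta=n^{1/2-\delta}$, one can efficiently certify a bound of $\exp(O(n^{3/4+\delta/2}))$ solutions for random 3SAT, and of $\exp(O(n^{1/2+\delta}))$ for every other ternary predicate. For each predicate, either the instance can be refuted outright, or a low-degree lower bound matches the exponent up to a constant factor.
\end{theorem}

\paragraph{Clusters.} The cluster bound of \cite{HMX22} stays above $\exp(\sqrt n)$ all the way to the refutation threshold. Unlike the 3SAT count, its exponent can be lowered by a polynomial factor.

\begin{theorem}[Informal]
At density $\Delta=n^{1/2-\delta}$, and for every $\eps>0$, one can efficiently certify that the solutions of a random 3SAT formula lie in $\exp(n^{2\delta+\eps})$ clusters of diameter $O(n^{3/4+\delta/2})$.
\end{theorem}

\subsection{Our Contributions}

Throughout, $k\ge3$ and $P:\{\pm1\}^k\to\{0,1\}$ is a nonconstant predicate. We call $P$ \emph{$k$SAT} if it has exactly one falsifying point. The random instance $\I$ has $m=\Delta n$ clauses in expectation (Section~\ref{sec:model}), where $\Delta=n^\gamma$ for a constant $0<\gamma<k/2-1$. Implied constants may depend on $P$, $\gamma$ and $\eps$.

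An assignment is \emph{$(1-\eta)$-satisfying} if it violates at most an $\eta$ fraction of the clauses, and a \emph{solution} if it violates none. To \emph{certify} a statement is to give a deterministic polynomial-time algorithm that accepts only instances satisfying it, and accepts $\I$ with probability $1-o(1)$.

The main counting theorem of \cite{HMX22} certifies that the number of $(1-\eta)$-satisfying assignments is at most
\begin{equation}\label{eq:HMX}
\exp\big(\tO(\eta n)\big)\cdot\exp\left(\tO\left(n\sqrt{\frac{n^{(k-1)/2}}{m}}\right)\right)\cdot\exp\left(O\left(\frac{n^{1+\eps}}{\Delta^{1/(k-2)}}\right)\right).
\end{equation}
Our bound depends on how easily $P$ can leave a coordinate undetermined. A distribution on a cube is \emph{$t$-wise uniform} if all its marginals on $t$ coordinates are uniform.

\begin{definition}
Let $P_i\subseteq\{\pm1\}^{k-1}$ consist of the settings of the coordinates other than $i$ under which both values of coordinate $i$ satisfy $P$. Let $t(P)$ be the least $t\in\{0,\dots,k-3\}$ such that some $P_i$ supports no $t$-wise uniform distribution, or $k-2$ if there is no such $t$. Put
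\[
s=\begin{cases} n\sqrt{n^{(k-1)/2}/m}&\text{if $P$ is $k$SAT},\\[2pt] n\cdot n^{(t(P)+1)/2}/m&\text{otherwise.}\end{cases}
\]
Let $\Lambda=1$ if $k=3$, and let $\Lambda$ be a sufficiently large fixed power of $\log n$ if $k\ge4$.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
For every constant $\eps>0$ and every $\eta\in[0,1]$, one can certify both of the following.
\begin{enumerate}
\item The number of $(1-\eta)$-satisfying assignments of $\I$ is at most
\[
\exp\big(O(\eta\log(2/\eta)\,n)\big)\cdot\exp\big(O(\Lambda s)\big)\cdot\exp\left(\frac{n^{1+\eps}}{\Delta^{2/(k-2)}}\right).
\]
\item These assignments lie in $\exp(n^{1+\eps}/\Delta^{2/(k-2)})$ Hamming balls of radius $O(\eta n+\Lambda s)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Compared with \eqref{eq:HMX}, the saving over $n$ in the third exponent is squared for every predicate. The saving in the second is at least squared for every predicate but $k$SAT. For example, at $\Delta=n^{k/2-1.1}$ and $\eta=0$, the bound for these predicates falls from $\exp(\tO(n^{0.8}))$ to $\exp(\tO(n^{0.6}))$ or less. For $k$SAT we do not improve the power of $n$ in the count, and Theorem~\ref{thm:hard} is evidence that this cannot be done. Cluster bounds for general predicates were previously given only for $k=3$.
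\end{remark}

\paragraph{3SAT sketch.} We first certify a \emph{forcing principle}: under any solution, all but $O(s)$ variables are forced by a constant fraction of their clauses. Now grow a random binary tree of clauses from a variable $u$, read the values at its $b$ leaves, and run unit propagation toward the root. For most $u$ this recovers $x_u$ with constant probability, so the solutions resemble a locally correctable code.

Color half of the leaves left and half right. A matrix concentration argument bounds the number of far-apart solutions by $\exp(\tO(pn))$, provided that two random trees with the same root rarely agree at many leaves of one color. Quantitatively, agreement at $r$ such leaves should have probability $O(p^r)$. The two trees coincide with probability about $\Delta^{-(b-1)}$, which suggests $p^{b/2}\approx\Delta^{-(b-1)}$. A single clause gives $p=1/\Delta$, while deep trees approach $p=1/\Delta^2$. The matrices have exponential size but occur only in the analysis; the algorithm just counts agreements. Finally, expansion shows that two nearby solutions differ almost entirely on unforced variables.

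\paragraph{Thresholds.} The bound \eqref{eq:HMX} is trivial for $m\le n^{(k-1)/2}$. We next locate the density at which subexponential bounds begin for a given predicate.

\begin{definition}
A pattern in $\{+1,-1,*\}^k$ is \emph{safe} if every way of filling in its stars satisfies $P$. Let $\nu_\rho$ give mass $\rho$ to $*$ and $(1-\rho)/2$ to each sign. A \emph{$(\rho,t)$-template} is a distribution on safe patterns under which any $t$ coordinates have law $\nu_\rho^{\otimes t}$. Let $\tau(P)$ be the least $t\ge2$ for which no $(\rho,t)$-template with $\rho>0$ exists.
\end{definition}

Every predicate has $\tau(P)\le k-1$ (Remark~\ref{rem:tau}).

\begin{theorem}\label{thm:threshold}
If $m\ge n^{\tau(P)/2+\eps}$ for a constant $\eps>0$, one can certify that $\I$ has at most $\exp(n^{1-\Omega(1)})$ solutions.
\end{theorem}

\paragraph{Optimality for counting.} Call a distribution $\mathcal P$ on instances \emph{degree-$D$ quiet} if $(\E_{\mathcal P}f)^2\le2\,\E f(\I)^2$ for every polynomial $f$ of degree at most $D$ in the clause indicators. This is the usual low-degree criterion for indistinguishability \cite{HS17,BBKMW21}. If instances from $\mathcal P$ typically have more than $B$ solutions, then any algorithm certifying the bound $B$ distinguishes $\mathcal P$ from $\I$. Quietness is evidence against such an algorithm. It is not a lower bound for all algorithms (see \cite{BHJK25}).

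\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that, in each case below and for $D\ge1$, some degree-$D$ quiet distribution has $2^{\Omega(S)}$ solutions with probability $1-o(1)$.
\begin{enumerate}
\item $P$ is $k$SAT, $D\le cn/\Delta^{2/(k-2)}$, and $S=\min\{n,\ s/D^{(k-3)/4}\}$.
\item $k=3$, $P^{-1}(1)$ properly contains a parity class, $D\le cn/\Delta^2$, and $S=n/\Delta$.
\item $\tau=\tau(P)\ge3$, $D\le cn/\Delta^{2/(\tau-2)}$, and $S=n$.
\end{enumerate}
\end{theorem}

Item 1, with polylogarithmic $D$, establishes the optimality conjecture of \cite{HMX22} in the low-degree framework proposed there. Item 3 allows $D=n^{\Omega(1)}$ whenever $m\le n^{\tau/2-\eps}$, and so complements Theorem~\ref{thm:threshold}.

\begin{corollary}
Let $k=3$. If $P^{-1}(1)$ does not properly contain a parity class, one can certify that $\I$ has no solution. Otherwise one can certify $2^{O(s)}$ solutions, and a degree-$\Omega(n/\Delta^2)$ quiet distribution has $2^{\Omega(s)}$ solutions. Here $s=n/\sqrt\Delta$ for 3SAT and $s=n/\Delta$ for the remaining predicates.
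\end{corollary}
\begin{proof}
If $P^{-1}(1)$ is a parity class, use Gaussian elimination. If it contains neither parity class, it supports no pairwise uniform distribution, and \cite{AOW15} refutes $\I$. Otherwise $t(P)=1$, and Theorems~\ref{thm:main} and~\ref{thm:hard} apply with $\eps<\gamma$.
\end{proof}

\subsection{Context and related work}

\paragraph{Refutation and certified counting.} The closest work is \cite{HMX22}, and we know of no later improvement to its count or cluster bounds. Predicates that support no $t$-wise uniform distribution can be refuted with $\tO(n^{t/2})$ clauses \cite{AOW15}, and Sum-of-Squares lower bounds match this \cite{KMOW17}. The parameter $\tau(P)$ plays the same role for counting. Our forcing principle uses the spectral certificates and separating polynomials of \cite{AOW15}, together with the XOR principle of \cite{Fei02,HMX22}. Our cluster exponent is, up to $n^\eps$, the logarithm of the time needed for refutation in \cite{RRS17}.

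\paragraph{Locally correctable codes.} Lemma~\ref{lem:cover} is a variant of the Gaussian width bound of Bri\"et and Gopi \cite{BG20}, which is related to \cite{KdW04}. Its proof uses Kikuchi matrices \cite{WAM19} with unbalanced sides \cite{JM25}, and row pruning \cite{AGKM23} by second moments \cite{Yan24,KM24b}. The idea of composing constraints into long chains is due to Kothari and Manohar \cite{KM24a}. The exponent $2/(k-2)$ also appears in bounds for binary linear $(k-1)$-query locally correctable codes with $\Omega(n)$ disjoint checks per coordinate \cite{AG24,Lin26}. What we add is a two-colored tree that reaches this exponent for sparse, nonlinear constraints of every arity, under a hypothesis checkable in polynomial time.

\paragraph{Containers and quiet planting.} Theorem~\ref{thm:threshold} uses hypergraph containers \cite{BMS15,ST15}, which were applied to satisfying assignments in \cite{Zam23,BS24}. Planting a set of free variables was suggested, without analysis, in \cite{HMX22}. We carry it out with a three-letter version of the planted CSPs of \cite{FPV18}, and follow the low-degree calculation of \cite{BBKMW21}. See \cite{ABGHO26} for quiet planting of multiple solutions with prescribed geometry.

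\subsection{Table of results}
All entries are for $\eta=0$. The first five rows give logarithms of the bounds, and $\kappa=n^{(k-1)/2}/m\le1$.
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}\hline
\textbf{Problem}&\cite{HMX22}&\textbf{This work}&\textbf{Low-degree barrier}\\\hline\hline
3SAT count&$\tO(n/\sqrt\Delta)$&$O(n/\sqrt\Delta)$&$\Omega(n/\sqrt\Delta)$\\\hline
Other 3CSP counts&$\tO(n/\sqrt\Delta)$&$O(n/\Delta)$&$\Omega(n/\Delta)$ unless refutable\\\hline
$k$SAT count&$\tO(n\sqrt\kappa)$&$\tO(n\sqrt\kappa)$&$\widetilde\Omega(n\sqrt\kappa)$\\\hline
Other $k$CSP counts&$\tO(n\sqrt\kappa)$&$\tO(n\kappa)$ or less&--\\\hline
Clusters&$\tO(n/\Delta)$ for $k=3$&$n^{1+\eps}/\Delta^{2/(k-2)}$&--\\\hline
Clauses for a subexponential count&$n^{(k-1)/2+\eps}$&$n^{\tau(P)/2+\eps}$&$n^{\tau(P)/2-\eps}$\\\hline
\end{tabular}
\end{center}

\subsection{Open directions}
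We have no lower bound for clusters, and we do not claim that $s$ is optimal for every predicate with $k\ge4$.
\begin{question}
Can one certify $\exp(n^{o(1)})$ clusters for random 3SAT at some density $n^{1/2-\delta}$?
\end{question}
\begin{question}
For $k\ge4$ and $m\gg n^{\tau(P)/2}$, what is the best certifiable exponent for each $P$?
\end{question}

\section{Preliminaries}

\subsection{Random CSPs}\label{sec:model}

We use the model of \cite{HMX22}. A \emph{literal} is a pair $\lambda=(v,c)\in[n]\times\{\pm1\}$, with value $x(\lambda)=cx_v$ and negation $-\lambda=(v,-c)$. A \emph{clause} is a $k$-tuple $(\lambda_1,\dots,\lambda_k)$ of literals. Its \emph{pattern} under $x$ is $z=(x(\lambda_1),\dots,x(\lambda_k))$, and it is satisfied if $P(z)=1$. We write $z^T=\prod_{i\in T}z_i$. The instance $\I$ contains each clause independently with probability $\pi=m/(2n)^k$. Our algorithms reject when $n$ is below a constant, so we assume that $n$ is large.

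The variable in position $1$ of a clause is its \emph{head}, and the other positions form its \emph{tail}. For a constant $g$, split $\I$ into \emph{classes} $E_1,\dots,E_g$ according to the sum of the $k$ variable indices modulo $g$. The classes are independent, and the class of a clause does not depend on its signs. Let $E_j(V)$ be the set of clauses in $E_j$ with head in $V\subseteq[n]$.

\begin{definition}
An instance is \emph{regular} if both of the following hold.
\begin{enumerate}
\item In each class, each variable occupies each position between $\Delta/(2g)$ and $2\Delta/g$ times.
\item For $2\le i\le k$, let $A_i(u,v)$ count the clauses with head $u$ and variable $v$ in position $i$. Then $\|A_i-\frac\Delta n\one\one^\top\|\le\sqrt\Delta\log n$.
\end{enumerate}
\end{definition}

Regularity can be checked in polynomial time. It holds with high probability by the Chernoff bound and Fact~\ref{fact:matrix}(1). In a regular instance, a $(1-\eta)$-satisfying assignment violates at most $2\eta m$ clauses.

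\subsection{Random matrix theory}

\begin{fact}\label{fact:matrix}
Let $X=\sum_iX_i$ be a sum of independent centered $N\times N$ matrices, and let $v=\max\{\|\E XX^\top\|,\|\E X^\top X\|\}$.
\begin{enumerate}
\item If all $\|X_i\|\le1$, then $\|X\|=O(\sqrt{vr}+r)$ with probability at least $1-2Ne^{-r}$, for every $r>0$ \cite[Theorem 6.1.1]{Tro15}.
\item $\E\|X\|=O\big(\sqrt{v\log 2N}+(\E\max_i\|X_i\|^2)^{1/2}\log 2N\big)$ \cite{Tro16}.
\item If the entries of $X$ are independent and bounded by a constant, then $\|X\|=O(\sqrt v+\sqrt{\log N})$ with probability $1-o(1)$ \cite[Corollary 3.12, Remark 3.13]{BvH16}.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:gauss}
Let $\xi$ be a standard Gaussian vector in $\R^n$.
\begin{enumerate}
\item For $N_1\times N_2$ matrices $B_1,\dots,B_n$, we have $\E\|\sum_u\xi_uB_u\|\le\sqrt{2n\log(N_1+N_2)}\,\max_u\|B_u\|$ \cite[Theorem 4.1.1]{Tro15}.
\item (Sudakov.) A finite set $Y\subset\R^n$ with $\E\max_{y\in Y}\langle\xi,y\rangle\le w$ is covered by $\exp(O(w^2/r^2))$ Euclidean balls of radius $r$ \cite[Section 7.4]{Ver18}.
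\end{enumerate}
\end{fact}

\subsection{Certifying discrepancy}

We need the certificate of \cite{AOW15} with one argument measured in $\ell_2$, so we give the proof.

\begin{lemma}\label{lem:disc}
Let $1\le t\le k-2$ and $m\ge n^{(t+1)/2}$. Fix a class and $t+1$ distinct positions, in any order. Let $M(\lambda_0,\dots,\lambda_t)$ be the number of clauses of the class with these literals in these positions, minus its expectation. One can certify that the associated multilinear form satisfies
\[
|M(y_0,y_1,\dots,y_t)|\le\Gamma\|y_0\|_2\qquad\text{for all }y_0\in\R^{2n}\text{ and }y_1,\dots,y_t\in[-1,1]^{2n},
\]
where $\Gamma^2=O(\Lambda\Delta n^{(t+1)/2})$.
\end{lemma}
\begin{proof}
The entries of $M$ are independent. Each is a sum of independent centered indicators, with variance at most $m/(2n)^{t+1}$.

\emph{Odd $t$.} Flatten $M$ to a square matrix of side $N=(2n)^{(t+1)/2}$. Its variance parameter is at most $m/N$, and $m/N=\Omega(1)$. By Fact~\ref{fact:matrix}(1), $\|M\|^2=\tO(m/N)$ with high probability, which the algorithm checks. The form is at most $\|M\|(2n)^{t/2}\|y_0\|_2$, as required.

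When $k=3$ we have $t=1$, and each count has mean at most $n^{-1/2}$. Capping the counts at $10$ changes nothing with high probability, and moves each mean by at most $n^{-5}$. Fact~\ref{fact:matrix}(3) then gives $\|M\|=O(\sqrt\Delta)$, so $\Lambda=1$ suffices.

\emph{Even $t$.} Let $N=(2n)^{t/2}$. Flatten each slice $M(\lambda,\cdot)$ to an $N\times N$ matrix $M_\lambda$, whose entries have variance at most $\Delta/N^2$. Obtain $W_\lambda$ from $M_\lambda\otimes M_\lambda$ by zeroing the entries $((a,a),(b,b))$. By Cauchy--Schwarz,
\[
M(y_0,\dots,y_t)^2\le\|y_0\|_2^2\sum_\lambda M_\lambda(y_1,\dots,y_t)^2\le\|y_0\|_2^2\Big(\sum_\lambda\|M_\lambda\|_F^2+N^2\Big\|\sum_\lambda W_\lambda\Big\|\Big).
\]
The algorithm computes the quantity in parentheses. Its first term has mean at most $m$.

The $W_\lambda$ are independent and centered. Each of their entries is zero or a product of two distinct entries of $M_\lambda$. Hence row $(a,a')$ of $\E W_\lambda W_\lambda^\top$ is supported on the columns $(a,a')$ and $(a',a)$, and its entries are at most $N^2(\Delta/N^2)^2$. The same holds for $\E W_\lambda^\top W_\lambda$, so $\sum_\lambda W_\lambda$ has variance parameter $O(n\Delta^2/N^2)$.

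The zeroed entries form a submatrix, so $\|W_\lambda\|\le2\|M_\lambda\|^2$. Integrating the tail in Fact~\ref{fact:matrix}(1) gives $\E\max_\lambda\|M_\lambda\|^4=\tO((1+\Delta/N)^2)$. Since $\sqrt n\Delta/N=\Omega(1)$, Fact~\ref{fact:matrix}(2) gives $\E\|\sum_\lambda W_\lambda\|=\tO(\sqrt n\Delta/N)$. Markov's inequality finishes the proof.
\end{proof}

\section{The forcing principle}

Write $t=t(P)$. If some $P_i$ supports no $t$-wise uniform distribution, reorder the coordinates so that $i=1$. A clause with pattern $z$ under $x$ is \emph{critical} if $P(z)=1$ and $P(-z_1,z_2,\dots,z_k)=0$. For a constant $c>0$, call a variable $u$ \emph{loose} in class $j$ if less than a $c$ fraction of $E_j(\{u\})$ is critical. Let $U_j(x)$ be the set of these variables.

\begin{lemma}[Forcing principle]\label{lem:force}
There is $c=c(P)>0$ such that, for every constant $g$, one can certify that $\I$ is regular and that
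\[
|U_j(x)|=O(\eta n+\Lambda s)\quad\text{for every class $j$ and every $(1-\eta)$-satisfying $x$.}
\]
\end{lemma}
\begin{proof}
We may assume $m\ge n^{(t+1)/2}$, since otherwise $s>n$. Check regularity and, if $t\ge1$, run Lemma~\ref{lem:disc} on all classes and choices of positions. For $T\neq\emptyset$, the sums below have expectation zero by sign symmetry. Thus, for all $x$ and $V$,
\begin{align}
\Big|\sum_{E_j(V)}z^T\Big|&\le\Gamma\sqrt{2|V|}&&\text{if }T\ne\emptyset\text{ and }|T\cup\{1\}|\le t+1,\label{eq:local}\\
\Big|\sum_{E_j}z^T\Big|&\le\Gamma\sqrt{2n}&&\text{if }1\le|T|\le t+1.\label{eq:global}
\end{align}
For $t=0$ these estimates are not needed, and we set $\Gamma=0$. Fix $x$ and $j$, and put $U=U_j(x)$ and $z'=(z_2,\dots,z_k)$. A clause with $z'\notin P_1$ is critical or violated, so
\begin{equation}\label{eq:upper}
\sum_{E_j(U)}\one[z'\notin P_1]\le c|E_j(U)|+2\eta m.
\end{equation}

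\emph{Case 1: $P_1$ supports no $t$-wise uniform distribution.} The convex hull of the vectors $((z')^T)_{1\le|T|\le t}$, over $z'\in P_1$, then misses the origin. By separation, some polynomial $B(z')$ of degree at most $t$ with no constant term is at most $-1$ on $P_1$. (Take $B=0$ if $P_1$ is empty.) For small enough $c$ we have $\one[z'\notin P_1]\ge2c(1+B(z'))$ everywhere. Summing over $E_j(U)$ and using \eqref{eq:local}, \eqref{eq:upper} and regularity,
\[
\Delta|U|=O\big(\eta m+\Gamma\sqrt{|U|}\big).
\]
Therefore $|U|=O(\eta n+\Gamma^2/\Delta^2)=O(\eta n+\Lambda s)$.

Outside Case 1, we have $t=k-2$ and every $P_i$ supports a $(k-2)$-wise uniform distribution. Then no two falsifying points have the same parity. Otherwise, deleting a coordinate $i$ where they differ would give two points of opposite parity outside $P_i$. The sum of their indicators has degree at most $k-2$ and positive mean, so every $(k-2)$-wise uniform distribution would give them positive mass. Two cases remain.

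\emph{Case 2: there are two falsifying points, of opposite parity.} Now $1-P$ has degree at most $k-1$ and positive mean. Summing it over $E_j$ and using \eqref{eq:global} gives $\Delta n=O(\eta m+\Gamma\sqrt n)$. Hence $|U|\le n=O(\eta n+\Lambda s)$.

\emph{Case 3: $P$ is $k$SAT.} After negating coordinates, the falsifying point is $(1,\dots,1)$. Let $w=z_1\cdots z_k$. Expanding $2^k(1-P(z))=\prod_i(1+z_i)$ and using \eqref{eq:global} gives the XOR principle
\[
\sum_{E_j}(1+w)=O(\eta m+\Gamma\sqrt n).
\]
Since $1+w\ge0$, the same bound holds for the sum over $E_j(U)$. Moreover $z_2\cdots z_k=z_1w\ge-z_1-(1+w)$, so
\[
2^{k-1}\one[z'\notin P_1]=\prod_{i\ge2}(1+z_i)\ge1-z_1-(1+w)+\sum_{\emptyset\ne T\subsetneq\{2,\dots,k\}}z^T.
\]
Sum over $E_j(U)$, apply \eqref{eq:local}, and compare with \eqref{eq:upper} for $c=2^{-k}$. This gives $\Delta|U|=O(\eta m+\Gamma\sqrt n)$, and $\Gamma\sqrt n=O(\Lambda\Delta s)$.
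\end{proof}

\section{Certification of counts and clusters}

In this section we prove Theorem~\ref{thm:main}. We first bound the number of essentially different outputs of a local decoder, and then build a good decoder from the instance.

\subsection{Covering the range of a local decoder}

Fix a constant $b$ and a partition $[b]=L\sqcup R$. A \emph{query} $\phi$ is a tuple $(\phi_1,\dots,\phi_b)\in[n]^b$ together with a function $f_\phi:\{\pm1\}^b\to[-1,1]$. Given a distribution $\mu_u$ on queries for each $u\in[n]$, define $F:\{\pm1\}^n\to\R^n$ by
\[
F_u(x)=\E_{\phi\sim\mu_u}f_\phi(x_{\phi_1},\dots,x_{\phi_b}).
\]
Let $\agr_L(\phi,\phi')=|\{i\in L:\phi_i=\phi'_i\}|$, and define $\agr_R$ likewise. For an integer $1\le\ell\le n/2$ and $p=\ell/n$, the \emph{collision number} is
\[
K=\frac1n\sum_u\E_{\phi,\phi'\sim\mu_u}\big[p^{-\agr_L(\phi,\phi')}+p^{-\agr_R(\phi,\phi')}\big],
\]
where $\phi$ and $\phi'$ are independent.

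\begin{lemma}\label{lem:cover}
For every $\theta>0$, the cube can be partitioned into $\exp(O_{b,\theta}(K^2\ell\log n))$ parts so that $\|F(x)-F(x')\|_1\le\theta n$ whenever $x$ and $x'$ share a part.
\end{lemma}
\begin{proof}
Write $F=\sum_{J\subseteq[b]}F^J$, where $F^J_u(x)=\E_{\phi\sim\mu_u}\widehat f_\phi(J)\prod_{i\in J}x_{\phi_i}$ and $|\widehat f_\phi(J)|\le1$. By taking a common refinement, it suffices to treat one $F^J$, with $4\theta'$ in place of $\theta$, where $\theta'=2^{-b-2}\theta$.

\emph{The matrices.} Rows are indexed by tuples $S=(S_1,\dots,S_b)$ of subsets of $[n]$, with $|S_i|=\ell$ for $i\in L$ and $|S_i|=\ell-1$ for $i\in R$. Columns are indexed in the same way with $L$ and $R$ exchanged. Let $N_L$ and $N_R$ be the numbers of rows and columns. Set $A_\phi(S,S')=1$ if $S_i\triangle S'_i=\{\phi_i\}$ for all $i$, and $0$ otherwise.

The matrix $A_\phi$ has $Q=\binom{n-1}{\ell-1}^b$ ones, at most one in each row and column. Since $\binom{n-1}{\ell-1}=p\binom n\ell\ge\frac12\binom n{\ell-1}$,
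\begin{equation}\label{eq:sizes}
N_Lp^{|L|}\le2^bQ\qquad\text{and}\qquad N_Rp^{|R|}\le2^bQ.
\end{equation}
Let $\psi_x(S)=\prod_{i\in J}\prod_{v\in S_i}x_v$ on rows, and define $\psi'_x$ on columns by the same formula. With $A_u=\E_{\phi\sim\mu_u}\widehat f_\phi(J)A_\phi$, we have $F_u^J(x)=\psi_x^\top A_u\psi'_x/Q$.

\emph{Pruning.} Row $S$ of $A_u$ has $\ell_1$ norm at most $r_u(S)=\Pr_{\phi\sim\mu_u}[\phi_i\in S_i\text{ for all }i\in L]$. A random $\ell$-set contains one given element with probability $p$, and two given elements with probability at most $p^2$. So for uniform $S$,
\[
\E_S\,r_u(S)^2\le p^{2|L|}\,\E_{\phi,\phi'\sim\mu_u}p^{-\agr_L(\phi,\phi')}.
\]
Put $\beta=2^bK/\theta'$. The rows with $r_u(S)>\beta p^{|L|}$ have total $\ell_1$ norm at most
\[
\frac{N_L\,\E_S\,r_u(S)^2}{\beta p^{|L|}}\le\frac{2^bQ}{\beta}\,\E_{\phi,\phi'\sim\mu_u}p^{-\agr_L(\phi,\phi')}.
\]
Zero out these rows, and the analogous columns, to obtain $B_u$. Let $G_u(x)=\psi_x^\top B_u\psi'_x/Q$. Then for every $x$,
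\[
\|F^J(x)-G(x)\|_1\le2^bKn/\beta=\theta'n.
\]

\emph{Gaussian width.} The rows of $B_u$ have $\ell_1$ norm at most $\beta p^{|L|}$ and its columns at most $\beta p^{|R|}$, so $\|B_u\|\le\beta p^{b/2}$. By \eqref{eq:sizes}, $\|\psi_x\|_2\|\psi'_x\|_2\le2^bQp^{-b/2}$. Since $\log(N_L+N_R)=O(\ell\log n)$, Fact~\ref{fact:gauss}(1) gives
\[
\E_\xi\max_x\langle\xi,G(x)\rangle\le2^bp^{-b/2}\,\E\Big\|\sum_u\xi_uB_u\Big\|=O\big(\beta\sqrt{n\ell\log n}\big).
\]
By Fact~\ref{fact:gauss}(2), the range of $G$ is covered by $\exp(O(K^2\ell\log n))$ balls of radius $\theta'\sqrt n$. Assign each $x$ to one ball containing $G(x)$. For $x,x'$ assigned to the same ball, $\|G(x)-G(x')\|_1\le2\theta'n$, and so $\|F^J(x)-F^J(x')\|_1\le4\theta'n$.
\end{proof}

\subsection{Decoding along a tree}

Set
\[
q=k-1,\qquad h=\lceil4/\eps\rceil,\qquad d=\frac{q-1}2+\frac1h,\qquad\ell=\lceil n\Delta^{-1/d}\rceil,\qquad p=\frac\ell n.
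\]
Then $1/n\le p\le1/2$ and $\Delta^{-1}\le p^d$. Since $\Delta\le n^{(k-2)/2}$, we have $\Delta^{2/(k-2)-1/d}\le n^{1/(hd)}\le n^{\eps/2}$. Hence
\begin{equation}\label{eq:ell}
\ell\le2n^{1+\eps/2}/\Delta^{2/(k-2)}.
\end{equation}

Take the complete $q$-ary tree of height $h$, with nodes named by strings over $\{0,\dots,q-1\}$. A node is \emph{even} or \emph{odd} according to its digit sum. Let $L$ be the set of even leaves and $R$ the set of odd leaves. Let $g$ be the number of internal nodes, and give each internal node $j$ its own class $E_j$.

A \emph{derivation} from $u$ is built as follows. Label the root by $u$. At an internal node $j$ with label $v$, choose a clause from $E_j(\{v\})$, and label the $q$ children by its tail variables in order. In a regular instance, making each choice uniformly defines a distribution $\mu_u$.

A derivation is a query. Its tuple lists the leaf labels, and $f_\phi$ propagates the leaf values upward as follows. If all children of a node have nonzero values, substitute them into the tail of its clause. If exactly one value in the head position then satisfies the clause, the node takes that value of the head variable. In all other cases the node takes the value $0$. The output is the value at the root. Let $F$ and $K$ refer to this decoder.

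\begin{lemma}\label{lem:collision}
One can certify that $K\le\log n$.
\end{lemma}
\begin{proof}
The tree has constant size, so $K$ is computable in polynomial time. For a node $j$ whose subtree has $g_j$ internal nodes, let
\[
Z_j(u,u')=\Delta^{-2g_j}\sum_{\phi,\phi'}p^{-\agr_L(\phi,\phi')},
\]
where $\phi,\phi'$ range over the derivations on that subtree with root labels $u,u'$. In a regular instance each derivation has probability $O(\Delta^{-g})$. By Markov's inequality it therefore suffices to prove $\E Z_{\mathrm{root}}(u,u)=O(1)$, together with its analogue for $R$.

Define $a_j=\one[j\in L]$ at leaves. At an internal node define $a_j=\max\{0,\sum_ia_i-d\}$, where $i$ ranges over its children. We claim that $a_j\le1$ everywhere and that $a_{\mathrm{root}}=0$.
\begin{itemize}
\item Let $q$ be even. A node of height $1$ has $q/2$ children in $L$, so $a_j=\max\{0,\frac12-\frac1h\}$. For $a\le\frac12$ we have $qa-d\le a-\frac1h$. By induction, $a_j\le\max\{0,\frac12-\frac yh\}$ at height $y\ge1$.
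\item Let $q$ be odd. Each internal node has $(q+1)/2$ children of its own parity and $(q-1)/2$ of the other. We show inductively that odd nodes have $a_j=0$, and that even nodes of height $y$ have $a_j\le1-\frac yh$. For an odd node, $\sum_ia_i\le\frac{q-1}2<d$. For an even node, $\sum_ia_i-d\le\frac{q-1}2+(1-\frac{y-1}h)-d=1-\frac yh$.
\end{itemize}
This proves the claim. Next we show, by induction on the height, that
\begin{equation}\label{eq:Z}
\E Z_j(u,u')=O\big(1+\one[u=u']\,p^{-a_j}\big).
\end{equation}
This is immediate at leaves. At an internal node,
\[
Z_j(u,u')=\Delta^{-2}\sum_{e\in E_j(\{u\})}\ \sum_{e'\in E_j(\{u'\})}\ \prod_iZ_i(e_i,e'_i),
\]
where $e_i$ is the label that $e$ gives to child $i$. The class $E_j$ and the functions $Z_i$ are mutually independent, because they involve disjoint sets of classes. There are $\Delta/\pi$ potential clauses with a given head, and their tail variables are equidistributed in $[n]^q$. For an upper bound we sum over all of them, regardless of class.

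Pairs with $e\neq e'$ are present with probability at most $\pi^2$. In expectation they contribute at most $\prod_iO(1+p^{-a_i}/n)$, which is $O(1)$ because $a_i\le1$ and $p\ge1/n$. Pairs with $e=e'$ occur only when $u=u'$. They contribute
\[
O\big(\Delta^{-1}p^{-\sum_ia_i}\big)=O\big(p^{\,d-\sum_ia_i}\big)=O(p^{-a_j}).
\]
This proves \eqref{eq:Z}, which is $O(1)$ at the root. For $R$, exchange even and odd nodes.
\end{proof}

The next lemma shows that $F$ separates near-solutions that are far apart.

\begin{lemma}\label{lem:separate}
Suppose that the conclusion of Lemma~\ref{lem:force} holds. If two $(1-\eta)$-satisfying assignments $x,x'$ differ exactly on $V$, then
\[
2c^g|V|\le\|F(x)-F(x')\|_1+O(\eta n+\Lambda s).
\]
\end{lemma}
\begin{proof}
Call a derivation \emph{spoiled} for $x$ if it uses a clause violated by $x$, or labels an internal node $j$ by a member of $U_j(x)$. Let $\delta_u(x)$ be the probability of this under $\mu_u$.

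Suppose the root label is uniform. By regularity, each node receives any given label with probability at most $4^h/n$, and any given clause with probability $O(1/m)$. A union bound over the nodes gives $\sum_u\delta_u(x)=O(\eta n+\Lambda s)$.

Now fix $u$ and reveal the derivation from the top. At each internal node, with conditional probability at least $c$, the label is loose or the chosen clause is critical. This happens at all internal nodes with probability at least $c^g$. If it does and the derivation is unspoiled, then every clause is critical and the output is $x_u$. Moreover, every unspoiled derivation outputs $x_u$ or $0$. Hence
\[
x_uF_u(x)\ge c^g-2\delta_u(x).
\]
For $u\in V$ it follows that $|F_u(x)-F_u(x')|\ge2c^g-2\delta_u(x)-2\delta_u(x')$. Sum over $u\in V$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm runs the checks of Lemmas~\ref{lem:force} and~\ref{lem:collision}, and accepts if they all pass. This happens with high probability. The rest of the argument applies to any accepted instance.

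Let $c_1=c/(2g)$ and $\zeta=c_1/(2k)$. We may assume that $\eta n+\Lambda s$ is at most a small constant times $n$, since otherwise both statements are trivial. Apply Lemma~\ref{lem:cover} with $\theta=c^g\zeta$. It gives a partition into $\exp(O(\ell\log^3n))$ parts.

Let $x,x'$ be $(1-\eta)$-satisfying assignments in one part, differing on $V$. Lemma~\ref{lem:separate} gives $|V|\le\zeta n$. Put $U=U_1(x)$ and $V'=V\setminus U$. Each variable in $V'$ is the head of at least $c_1\Delta$ clauses that are critical for $x$. Each such clause is violated by $x'$ or has a tail variable in $V$. By the second regularity condition,
\[
c_1\Delta|V'|\le2\eta m+k\Big(\frac{\Delta|V'||V|}n+|V|\sqrt\Delta\log n\Big).
\]
The term $k\Delta|V'||V|/n$ is at most half of the left side. Using $|V|\le|V'|+|U|$ and $\Delta=n^\gamma$, we obtain
\begin{equation}\label{eq:gap}
|V'|\le O(\eta n)+|U|/\log n.
\end{equation}
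In particular $|V|=O(\eta n+\Lambda s)$. Together with \eqref{eq:ell}, this proves the cluster bound.

For the count, fix $x$. Then $x'$ is determined by $V\cap U$ and $V'$. By \eqref{eq:gap}, the number of possibilities is at most
\[
2^{|U|}\cdot\exp\big(O(\eta\log(2/\eta)\,n)\big)\cdot(n+1)^{1+|U|/\log n}=\exp\big(O(\eta\log(2/\eta)\,n+\Lambda s+\log n)\big).
\]
Multiply by the number of parts. By \eqref{eq:ell}, the term $O(\ell\log^3n+\log n)$ is at most $n^{1+\eps}/\Delta^{2/(k-2)}$.
\end{proof}

\section{The threshold for subexponential counts}

To prove Theorem~\ref{thm:threshold}, we cover the solutions by few partial assignments and show that each of them has few stars. We use the following case of \cite[Corollary 3.6]{ST15}, in which both of its parameters equal $\theta$.

\begin{theorem}[Containers]\label{thm:containers}
For each $k$ there is a constant $C$ with the following property. Let $G$ be a $k$-uniform hypergraph on $N$ vertices with average degree $d_1>0$, in which every pair of vertices lies in at most $d_2$ edges. Suppose $0<\theta\le1/C$ and $Cd_2\le\theta^kd_1$. Then there are at most $\exp(C\theta N\log^2(1/\theta))$ vertex sets, each spanning at most a $\theta$ fraction of the edges, such that every independent set lies in one of them.
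\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Write $\tau=\tau(P)$. The algorithm runs Lemma~\ref{lem:disc} with $g=1$ and $t=\tau-1$ on all choices of positions. It also checks the following conditions, which hold with high probability by the Chernoff and Markov inequalities:
\begin{itemize}
\item $|\I|=(1\pm n^{-1/3})m$;
\item at most $m/\sqrt n$ clauses repeat a variable;
\item any two distinct variables share $O(\Delta/n+\log n)$ clauses.
\end{itemize}
Suppose that all checks pass. Form a hypergraph $G$ on the $2n$ literals. For each clause $(\lambda_1,\dots,\lambda_k)$ with distinct variables and each falsifying point $a$, include the edge $\{a_1\lambda_1,\dots,a_k\lambda_k\}$. The literals with value $+1$ under a solution form an independent set. Each edge arises from $O(1)$ clauses, so $G$ has $\Theta(m)$ edges. Theorem~\ref{thm:containers} applies with $\theta=n^{-\min\{\gamma,1\}/(2k)}$ and gives $\exp(n^{1-\Omega(1)})$ containers.

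Consider a container holding a solution. It defines $\sigma\in\{+1,-1,*\}^n$: put $\sigma_v=*$ if both literals of $v$ are present, and $\sigma_v=c$ if only $(v,c)$ is. If $\sigma$ has $\rho n$ stars, the container holds at most $2^{\rho n}$ solutions. It remains to show that $\rho\le n^{-\Omega(1)}$.

Define patterns under $\sigma$ using $-*=*$. A clause with distinct variables and an unsafe pattern gives an edge inside the container. So all but an $n^{-\Omega(1)}$ fraction of the clauses have safe patterns. The $\sigma$-value of a uniform literal has law exactly $\nu_\rho$. Applying Lemma~\ref{lem:disc} to indicator vectors shows that every $\tau$-coordinate marginal of the empirical pattern distribution is within
\[
\tO\Big(\sqrt{n^{\tau/2}/m}\Big)+O(n^{-1/3})=n^{-\Omega(1)}
\]
of $\nu_\rho^{\otimes\tau}$. This remains true after conditioning on safety.

Let $\dev(\rho)$ be the minimum, over distributions on safe patterns, of the largest entrywise deviation of a $\tau$-coordinate marginal from $\nu_\rho^{\otimes\tau}$. We have shown that $\dev(\rho)\le n^{-\Omega(1)}$. The function $\dev$ is continuous and semialgebraic on $[0,1]$, and it is positive on $(0,1]$ by the definition of $\tau$.

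The \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR98} states that continuous semialgebraic functions $f_1,f_2$ on $[0,1]$ with $f_1^{-1}(0)\subseteq f_2^{-1}(0)$ satisfy $|f_2|^C\le C|f_1|$ for some constant $C$, when $|f_2|\le1$. Hence $\rho^C\le C\,\dev(\rho)$, which gives $\rho\le n^{-\Omega(1)}$.
\end{proof}

\section{Hardness evidence}

\subsection{Quietly planting a subcube}

Let $\rho>0$ be bounded away from $1$. Consider a $(\rho,1)$-template whose density $\Phi$ with respect to $\nu_\rho^{\otimes k}$ is $O(1)$. Define the planted distribution $\mathcal P$ as follows.
\begin{enumerate}
\item Sample $\sigma\sim\nu_\rho^{\otimes n}$.
\item Include each clause $e$ independently with probability $\pi\Phi(\sigma(e))$, where $\sigma(e)$ is its pattern.
\end{enumerate}
All included clauses have safe patterns, so every filling of the stars is a solution. If $\rho n\to\infty$, there are at least $2^{\rho n/2}$ solutions with high probability.

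Let $\chi_0=1,\chi_1,\chi_2$ be an orthonormal basis of $L^2(\nu_\rho)$, and expand
\[
H=\Phi-1=\sum_{\alpha\in\{0,1,2\}^k}\widehat H(\alpha)\prod_i\chi_{\alpha_i}(z_i).
\]
Let $|\alpha|$ count the nonzero entries of $\alpha$, and put $W_j=\sum_{|\alpha|=j}\widehat H(\alpha)^2$. For a $(\rho,t)$-template, $W_0=\dots=W_t=0$.

\begin{lemma}\label{lem:quiet}
There is a constant $c_0>0$ such that $\mathcal P$ is degree-$D$ quiet whenever
\[
D\le\rho^2n\qquad\text{and}\qquad\Delta\sum_{j=2}^kW_j\,(D/n)^{j/2-1}\le c_0.
\]
\end{lemma}
\begin{proof}
The products $\prod_{e\in A}(\one[e\in\I]-\pi)/\sqrt{\pi(1-\pi)}$, over sets $A$ of clauses, are orthonormal for $\I$. So the supremum of $(\E_{\mathcal P}f)^2/\E f(\I)^2$ over polynomials of degree at most $D$ is
\[
\sum_{|A|\le D}\Big(\frac\pi{1-\pi}\Big)^{|A|}\Big(\E_\sigma\prod_{e\in A}H(\sigma(e))\Big)^2.
\]
Replace the sets of size $r$ by ordered $r$-tuples weighted by $1/r!$. Allowing repetitions only adds squares. The sum is therefore at most $\sum_{r\le D}\E Y^r/r!$, where $\sigma'$ is an independent copy of $\sigma$ and
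\[
Y=\frac\pi{1-\pi}\sum_eH(\sigma(e))H(\sigma'(e))=\frac m{1-\pi}\sum_{\alpha,\alpha'}\widehat H(\alpha)\widehat H(\alpha')\prod_{i=1}^kX_{\alpha_i\alpha'_i}.
\]
Here $X_{ab}=\frac1{2n}\sum_\lambda\chi_a(\sigma(\lambda))\chi_b(\sigma'(\lambda))$, so $X_{00}=1$.

Grouping the two literals of each variable, every other $X_{ab}$ is an average of $n$ independent centered terms. Each term has variance at most $1$ and magnitude $O(1/\rho)$. For $1\le r\le\rho^2n$, Bernstein's inequality gives the moment bound
\[
\|X_{ab}\|_{kr}=O\Big(\sqrt{r/n}+\frac r{\rho n}\Big)=O\big(\sqrt{r/n}\big).
\]
At least $(|\alpha|+|\alpha'|)/2$ indices $i$ have $(\alpha_i,\alpha'_i)\ne(0,0)$. By H\"older and Cauchy--Schwarz,
\[
\|Y\|_r\le O(m)\Big(\sum_\alpha|\widehat H(\alpha)|(r/n)^{|\alpha|/4}\Big)^2\le O(m)\sum_{j\ge2}W_j(r/n)^{j/2}.
\]
For $r\le D$ this is $O(c_0r)$. If $c_0$ is small, then $\E Y^r/r!\le(e\|Y\|_r/r)^r\le2^{-r}$, and the total is at most $2$.
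\end{proof}

\subsection{Constructing the templates}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
In each case we verify the conditions of Lemma~\ref{lem:quiet}. They imply $\rho n\ge\sqrt n$. Below, $c_2$ is a small constant chosen before $c$.

\emph{Item 1.} Let the falsifying point be $(1,\dots,1)$, and take $\rho=c_2S/n$. A pattern $z$ is safe exactly when its number $j(z)$ of entries equal to $-1$ is positive. With $\omega=(1+\rho)/(1-\rho)$, define
\[
\Phi(z)=1-(-\omega)^{j(z)}\big(1-j(z)\ln\omega\big).
\]
This vanishes on unsafe patterns. Since $k\ln\omega\le1$, and $0\le e^y(1-y)\le1$ for $y\in[0,1]$, we have $0\le\Phi\le2$.

Let $\chi(-1)=-\omega$ and $\chi(+1)=\chi(*)=1$. Then $\chi$ has mean zero under $\nu_\rho$, and
\[
\Phi(z)-1=-\prod_i\chi(z_i)-\omega\ln\omega\sum_i\one[z_i=-1]\prod_{i'\ne i}\chi(z_{i'}).
\]
Thus $\Phi$ is the density of a $(\rho,k-2)$-template, with $W_{k-1}=O(\rho^2)$ and $W_k=O(1)$. Our parameters give
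\[
\Delta\rho^2(D/n)^{(k-3)/2}\le c_2^2\qquad\text{and}\qquad\Delta(D/n)^{(k-2)/2}\le c^{(k-2)/2}.
\]
Finally, $\rho^2n/D=c_2^2\min\{n/D,\ (n/D)^{(k-1)/2}/\Delta\}\ge c_2^2\sqrt{n/D}$, which tends to infinity.

\emph{Item 2.} After negating coordinates, $P$ accepts $(1,1,1)$ and every point with product $-1$. Take $\rho=c_2/\Delta$, and assign the following masses:
\begin{itemize}
\item $\rho$ to each of the three permutations of $(*,1,1)$;
\item $(1-5\rho)/4$ to each of the three permutations of $(-1,1,1)$;
\item $(1+3\rho)/4$ to $(-1,-1,-1)$.
\end{itemize}
These patterns are safe, each coordinate has law $\nu_\rho$, and $\Phi=O(1)$. The density of any two-coordinate marginal is $1+O(\rho)$ on star-free pairs. It is $O(1)$ on the other pairs, which have $\nu_\rho^{\otimes2}$-mass at most $2\rho$. So $W_2=O(\rho)$ and $W_3=O(1)$, and the lemma applies when $c\le c_2^2$.

\emph{Item 3.} By the definition of $\tau$, there is a fixed $(\rho,\tau-1)$-template with $\rho>0$. We have $\rho<1$ because the all-star pattern is unsafe. Its weights satisfy $W_j=0$ for $j<\tau$ and $W_j=O(1)$ otherwise, so the lemma applies for $D\le cn/\Delta^{2/(\tau-2)}$.
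\end{proof}

\begin{remark}\label{rem:tau}
The function $\chi$ also shows that $\tau(P)\le k-1$. Suppose $(1,\dots,1)$ falsifies $P$ and a $(\rho,k-1)$-template exists with $0<\rho<1$. The bits $\one[z_i=-1]$ are $(k-1)$-wise independent, so their joint density has the form $1+A\prod_i\chi(z_i)$. Safety forces $A=-1$. The density is then $1-\omega^2<0$ when $j(z)=2$, a contradiction.
\end{remark}

\end{document}
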